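# When is every contractive analytic function in the Muhly–Solel Schur class?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Biswas, Fang and ter Horst extended the characterizations of the classical Schur class to a W\*-correspondence $E$ with a representation $\sigma$. The exception is the defining condition: analytic with contractive values. We determine all pairs $(E,\sigma)$, with $\sigma$ faithful, for which this condition can be added to their theorem. For directed graphs the criterion is an exact lower bound on the multiplicities. For II₁ factors it is the failure of Doeblin's condition. For every pair, the von Neumann inequality need only be tested on finite multiples of $\sigma$.

## 1. Introduction

### Setting

Let $A$ be a W\*-algebra and $E$ a W\*-correspondence over $A$ with unital left action. Inner products are linear in the second variable. A *module* is a Hilbert space with a unital normal representation of $A$. We write $L\preceq L'$ if $L$ is unitarily equivalent to a submodule of $L'$.

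Fix a faithful normal representation $\sigma$ on $H$, and put $M=\sigma(A)'$. Let $\Omega$ be the space of bounded $A$-linear maps $E\otimes H\to H$, and let $\mathbb D$ be its open unit ball. For $\eta\in\Omega$ put $\eta^0=I$ and $\eta^n=\eta(I_E\otimes\eta^{n-1})$.

Given Hilbert spaces $U,Y$, a *series* $R$ is a sequence of bounded $M$-linear maps $R_n:H\otimes U\to(E^{\otimes n}\otimes H)\otimes Y$. Its transform is
$$\widehat R(\eta)=\sum_{n\ge0}(\eta^n\otimes I_Y)R_n .$$
A function on $\mathbb D$ is *analytic* if it is such a sum, weakly convergent at every point. These are the tensorial power series of [MS3]. We compare two norms:

* $\|R\|_\sigma=\sup_{\mathbb D}\|\widehat R(\eta)\|$, taken to be $\infty$ if the sum diverges somewhere on $\mathbb D$;
* $\|R\|\in[0,\infty]$, the norm of the Toeplitz operator of $R$ on Fock space.

The *Schur class* consists of the functions $\widehat R$ with $\|R\|\le1$. One always has $\|R\|_\sigma\le\|R\|$.

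### Previous results

The main theorem of [BBFH, Theorem 5.1], which builds on [MS1, MS2], states that the following are equivalent:

* $S$ is in the Schur class;
* $S$ is a contractive multiplier between the Hardy spaces of $(E,\sigma)$;
* $S$ satisfies von Neumann's inequality in all representations;
* the de Branges–Rovnyak kernel of $S$ is completely positive;
* $S$ has a coisometric realization.

The list lacks the classical condition

> **(0)** $S$ is analytic and $\|S(\eta)\|\le1$ on $\mathbb D$.

It cannot be added in general. It fails to characterize the Schur class of the Drury–Arveson space [Ar], where no fixed matrix size suffices to compute the multiplier norm [AHMR, Corollary 7.7].

The general positive results known to me require infinite multiplicity.

* If $\sigma$ has infinite multiplicity, the transform is completely isometric. See [MS2, Lemma 3.8] and [MS3, §1], and [Po] for $E=\mathbb C^d$.
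* Uniformly bounded families of functions that respect intertwiners and are defined over all representations come from the Hardy algebra [MS3]. The recent weighted version [BMS, §5] assumes that the family of representations contains a universal generator.

Muhly and Solel ask in [MS3, §1] how much is lost in passing to a single $\sigma$. They also leave open whether their theorem holds over an arbitrary full additive category of faithful representations. For $A=\mathbb C$ and all matrix sizes this is known; see [SSS].

### New results

Call a module $L$ *subinvariant* if $E\otimes L\preceq L$. We fix an $A$-linear isometry $V:E\otimes L\to L$ and write $V_\xi y=V(\xi\otimes y)$.

**Definition.** The representation $\sigma$ is *locally subinvariant* if the following holds. For every nonzero projection $e\in A$, finite $F\subset E$, $N\ge1$ and $\varepsilon>0$, there are a subinvariant module $(L,V)$, a unit vector $x\in eL$ and a submodule $L_0\subset L$ with $L_0\preceq H$ such that
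$$\operatorname{dist}(V_{\xi_n}\cdots V_{\xi_1}x,\,L_0)<\varepsilon\qquad(0\le n\le N,\ \xi_i\in F).$$

**Theorem 1.** *The following are equivalent.*

* **(a)** *For all $U,Y$, condition (0) is equivalent to the five conditions of [BBFH, Theorem 5.1].*
* **(b)** *Every contractive polynomial with $U=\mathbb C$ and $\dim Y<\infty$ is in the Schur class.*
* **(c)** *$\|R\|=\|R\|_\sigma$ for every series $R$.*
* **(d)** *$\sigma$ is locally subinvariant.*

In particular, (a) forces the transform to be injective.

**Corollary 2.** *For every $(E,\sigma)$ and every series $R$,*
$$\|R\|=\sup_{k<\infty}\|R\|_{k\sigma}.$$

By [MS3], a uniformly bounded family that respects intertwiners over a full additive category of faithful representations is given by a tensorial power series. Corollary 2 puts that series in the Hardy algebra, which settles the point left open there.

We evaluate the criterion for all countable graphs and all factors. For a countable directed graph, let $p(v,w)$ be the number of paths from $v$ to $w$ that do not revisit $v$, so that $p(v,v)=1$. Let $\ell(v)$ be the number of closed paths of positive length that meet $v$ exactly at their two ends. Put
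$$\nu(w)=\begin{cases}\infty&\text{if $w$ is reachable from some $v$ with }\ell(v)\ge2,\\ \sup_v p(v,w)&\text{otherwise.}\end{cases}$$

**Theorem 3.** *Let $E$ be the graph correspondence, and let $\sigma$ have multiplicity $n_w\in\{1,2,\dots,\infty\}$ at the vertex $w$. Then (a)–(d) hold if and only if $n_w\ge\nu(w)$ for all $w$.*

For example, multiplicity one suffices for the disc, for the time-varying systems of [BBFH], and for all oriented trees. A loop with one outgoing edge has $\nu\equiv1$. A loop with one incoming edge needs infinite multiplicity at the loop. The lattice $\mathbb Z_+^2$, with edges pointing right and up, has $\nu(i,j)=\binom{i+j}{i}$.

Next let $A$ be a II₁ factor with trace $\tau$. A *Markov map of $E$* is a unital map
$$\phi(a)=\sum_{i=1}^k\langle\xi_i,a\xi_i\rangle,\qquad \xi_i\in E.$$
For a normal unital positive map $\psi$ on $A$ put
$$\kappa(\psi)=\lim_{t\downarrow0}\ \sup\{\|\psi(p)\|:\ p\text{ a projection},\ \tau(p)\le t\}.$$
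As for Markov chains, $\phi$ satisfies *Doeblin's condition* if $\kappa(\phi^n)<1$ for some $n$.

**Theorem 4.** *Let $A$ be a II₁ factor, $E\neq0$ and $\dim_AH<\infty$.*

1. *If no Markov map of $E$ satisfies Doeblin's condition, then (a)–(d) hold.*
2. *If some Markov map does, there is a contractive analytic function that is not even a bounded multiplier.*

Thus the answer does not depend on the finite value of $\dim_AH$. The remaining factors are treated at the end of §5.

Finally, analyticity can be expressed without series. Write $\theta\cdot b=\theta(I_E\otimes b)$ for $b\in M$. A function $S$ on $\mathbb D$ *respects intertwiners* if $b\eta=\theta\cdot b$ implies $bS(\eta)=S(\theta)b$. Analytic functions have this property.

**Theorem 5.** *Suppose that $\sigma$ is locally subinvariant and $M$ has no finite type I summand. Then $S:\mathbb D\to B(H\otimes U,H\otimes Y)$ is in the Schur class if and only if it is Fréchet holomorphic, is contractive and respects intertwiners.*

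This includes commutants of type II₁, where $\mathbb D$ is not closed under direct sums.

## 2. Preliminaries

We use three standard facts; see [MS1, MS3] for the first and [Ta] for the others.

**(F1)** The bounded $M$-linear maps $H\to E^{\otimes n}\otimes H$ are exactly the maps $L_\zeta x=\zeta\otimes x$ with $\zeta\in E^{\otimes n}$. Finite sums of elementary tensors are dense in $E^{\otimes n}$ for the seminorms $\rho(\langle\zeta,\zeta\rangle)^{1/2}$, where $\rho$ is a normal state.

**(F2)** Every normal representation of a W\*-algebra embeds in a multiple of any faithful one. In particular, $\Omega$ separates the points of $E\otimes H$.

**(F3)** Call a projection $f\in A$ *cyclic* if $fH=\overline{My}$ for some $y\in H$. The identity is a sum of orthogonal cyclic projections. If $f$ is cyclic and $v=fv$ is a vector in any module, then $\overline{Av}\preceq L^2(A)f\cong\overline{Ay}\subset H$.

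By (F1), a series is a matrix of formal sums of tensors. Its Toeplitz operator sends $h\otimes x$ to $Rh\otimes x$, where $h$ is a finite column of tensor polynomials and $Rh$ is the formal product. Taking Fejér means of finite submatrices shows that the series with $\|R\|<\infty$ are exactly the elements of the space $\mathcal F^\infty_{\mathcal L(U,Y)}(E,\sigma)$ of [BBFH].

For $\zeta\in E^{\otimes n}$ write $\zeta(\eta)=\eta^nL_\zeta$. Then $(\zeta\otimes\zeta')(\eta)=\zeta(\eta)\zeta'(\eta)$. For $\|\eta\|\le1$ put $\Delta_n=(I-(\eta^{n})^*\eta^n)^{1/2}$, and define the *defect*
$$\delta(\zeta;\eta,x)=\|\Delta_n(\zeta\otimes x)\|=\big(\|\zeta\otimes x\|^2-\|\zeta(\eta)x\|^2\big)^{1/2}.$$
It is a seminorm in $\zeta$, bounded by $\|\zeta\otimes x\|$. Consider the following property.

**$(I_N)$** For every nonzero projection $e\in A$ and every finite set of homogeneous tensors $\zeta$ of degree at most $N$, there are contractions $\eta_k\in\Omega$ and unit vectors $x_k\in eH$ with $\delta(\zeta;\eta_k,x_k)\to0$ for all these $\zeta$.

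**Lemma 6.** *Given finitely many homogeneous tensors $\zeta_i$, a projection $e\ne0$ and $\varepsilon>0$, there are finite sums of elementary tensors $\zeta_i'$ and a projection $0\neq e'\le e$ with $\|(\zeta_i-\zeta_i')e'\|\le\varepsilon$.*

*Proof.* Take a normal state $\rho$ supported in $e$. By (F1), choose the $\zeta_i'$ so that
$$c=\sum_i e\langle\zeta_i-\zeta_i',\zeta_i-\zeta_i'\rangle e$$
satisfies $\rho(c)<\varepsilon^2$. Let $e'$ be the spectral projection of $c$ for $[0,\varepsilon^2]$, taken in $eAe$. ∎

**Lemma 7.** *$\sigma$ is locally subinvariant if and only if $(I_N)$ holds for all $N$.*

*Proof.* Suppose that $\sigma$ is locally subinvariant. By Lemma 6 it suffices to make the defects small for words $w=\xi_n\otimes\cdots\otimes\xi_1$, $n\le N$, in a finite set $F$ of contractions.

Take $L,V,x,L_0$ as in the definition. Let $P$ be the projection onto $L_0$, and put $V_w=V_{\xi_n}\cdots V_{\xi_1}$. Identify $L_0$ with a submodule of $H$, and extend $PV|_{E\otimes L_0}$ by zero to a contraction $\eta\in\Omega$. Then $\xi(\eta)=PV_\xi$ on $L_0$, so by induction
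$$\|w(\eta)Px-V_wx\|\le(n+1)\varepsilon .$$
Also $\|V_wx\|=\|w\otimes x\|\ge\|w\otimes Px\|$. Hence the defects at $Px/\|Px\|\in eH$ tend to zero with $\varepsilon$.

For the converse we use the usual isometric dilation. Given a contraction $\eta\in\Omega$, put $L=\bigoplus_{n\ge0}E^{\otimes n}\otimes H$ and define
$$V(u_1,u_2,u_3,\dots)=(\eta u_1,\Delta_1u_1,u_2,u_3,\dots),\qquad u_n\in E^{\otimes n}\otimes H .$$
This is an $A$-linear isometry $E\otimes L\to L$. For $x\in H$ we have $P_HV_wx=w(\eta)x$. Hence $\operatorname{dist}(V_wx,H)=\delta(w;\eta,x)$, and we may take $L_0=H$. ∎

## 3. Proofs of Theorem 1 and Corollary 2

The implications (c)⇒(a)⇒(b) are immediate.

### (d)⇒(c)

Suppose that $s=\|R\|_\sigma<\infty$. By compressing, we may assume that $U$ and $Y$ are finite-dimensional. Let $h$ be a column of polynomials and put $g=Rh$. Write $h_n,g_n$ for the homogeneous parts.

For a contraction $\eta$ and $|z|<1$ we have $\|\widehat g(z\eta)x\|\le s\|\widehat h(z\eta)x\|$. Integrating the squares over circles gives
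$$\sum_n\|g_n(\eta)x\|^2\le s^2\sum_n\|h_n(\eta)x\|^2\le s^2\|h\otimes x\|^2 .\tag{1}$$

Fix $N$, and put
$$c=\sum_{n\le N}\langle g_n,g_n\rangle-s^2\langle h,h\rangle\in A.$$
By (1), $\langle x,cx\rangle$ is at most the sum of the squared defects of the entries of $g_0,\dots,g_N$. If $e=1_{[t,\infty)}(c)$ were nonzero for some $t>0$, this would contradict $(I_N)$. Hence $c\le0$.

Now apply this to $h=\sum_ih^ia_i$ with arbitrary $a_i\in A$. It follows that the matrix
$$\Big[s^2\langle h^i,h^j\rangle-\sum_{n\le N}\langle(Rh^i)_n,(Rh^j)_n\rangle\Big]_{i,j}$$
over $A$ is positive. Letting $N\to\infty$ gives $\|\sum_iRh^i\otimes x_i\|\le s\|\sum_ih^i\otimes x_i\|$. Thus $\|R\|\le s$.

### (b)⇒(d)

The difficulty is that the transform may have a kernel. Put
$$J_n=\{\zeta\in E^{\otimes n}:\ \zeta(\eta)=0\text{ for all }\eta\in\Omega\}.$$
This is an $A$-bimodule, and $J_0=0$. The following two steps give $(I_N)$ for all $N$ by induction, and Lemma 7 then gives (d).

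**Step 1. If (b) holds and $J_0=\dots=J_N=0$, then $(I_N)$ holds.**

Scale the given tensors $\zeta_i$ so that $c=\sum_i\langle\zeta_ie,\zeta_ie\rangle\le e$. Let $Z$ be the column with entries $\zeta_ie$ and $(e-c)^{1/2}$. Then $\langle Z,Z\rangle=e$.

Suppose that $\|Z\|_\sigma<s<1$. By (b), $\widehat Z/s=\widehat R$ for some $R$ with $\|R\|\le1$. Comparing homogeneous parts gives $R_n=Z_n/s$ for $n\le N$. Applying $R$ to the constant $1$ gives $\|R\|\ge1/s$, a contradiction.

So there are $\eta_k\in\mathbb D$ and unit vectors $x_k$ with $\|\widehat Z(\eta_k)x_k\|\to1$. Since $Z=Ze$, we may take $x_k\in eH$. Then
$$\sum_i\delta(\zeta_i;\eta_k,x_k)^2=1-\|\widehat Z(\eta_k)x_k\|^2\to0 .$$

**Step 2. If $(I_{n-1})$ holds, then $J_n=0$.**

The idea is to perturb a nearly isometric point on its kernel. Such a perturbation affects only the last factor of a product.

For $n=1$ the claim follows from (F2), so let $n\ge2$ and suppose that $0\ne\zeta\in J_n$. Multiplying on the left, we may assume that $\zeta=f\zeta$ with $f$ cyclic. Multiplying on the right by a function of $\langle\zeta,\zeta\rangle$, we may assume that $\langle\zeta,\zeta\rangle=e$ is a nonzero projection.

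Fix $\varepsilon>0$. Lemma 6 gives $0\ne e'\le e$ and a finite sum $\zeta'=\sum_i\xi_i\otimes w_i$ with $\|(\zeta-\zeta')e'\|\le\varepsilon$. Here $\xi_i\in E$ and each $w_i$ is elementary of degree $n-1$.

The *tails* of an elementary tensor $\mu_{n-1}\otimes\dots\otimes\mu_1$ are the tensors $\mu_j\otimes\dots\otimes\mu_1$, $1\le j\le n-1$. Apply $(I_{n-1})$ to $e'$ and all tails of the $w_i$, obtaining $\eta_k$ and $x_k$.

For $\theta\in\Omega$ put $B_\theta=I_E\otimes\theta^{n-1}$, so that $\theta^n=\theta B_\theta$. Let
$$v_k=B_{\eta_k}(\zeta\otimes x_k)\in E\otimes H .$$
With $\Delta_{n-1}$ formed from $\eta_k$, we have
$$1-\|v_k\|^2=\|(I_E\otimes\Delta_{n-1})(\zeta\otimes x_k)\|^2\le(\varepsilon+o(1))^2.\tag{2}$$

Moreover $\eta_kv_k=0$ and $fv_k=v_k$. By (F3) there is a partial isometry $u_k\in\Omega$ with initial space $\overline{Av_k}\subset\ker\eta_k$. Put $\theta_k=\eta_k+u_k$. Then
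$$\eta_k^*\eta_k+u_k^*u_k\le I,\qquad\|\theta_k\|\le2,\qquad\|\theta_kv_k\|=\|v_k\|.$$

For a tail $t=\mu\otimes t'$, the first inequality gives
$$\|u_k(\mu\otimes t'(\eta_k)x_k)\|^2\le\|\mu\otimes t'(\eta_k)x_k\|^2-\|t(\eta_k)x_k\|^2\le\delta(t;\eta_k,x_k)^2\to0 .$$
Induction on the length of $t$ now yields $t(\theta_k)x_k-t(\eta_k)x_k\to0$. Hence $(B_{\theta_k}-B_{\eta_k})(\zeta'\otimes x_k)\to0$.

Since $\zeta\in J_n$, we also have $\theta_kB_{\theta_k}(\zeta\otimes x_k)=0$. Therefore
$$\|v_k\|=\|\theta_k(B_{\eta_k}-B_{\theta_k})(\zeta\otimes x_k)\|\le2(1+2^{n-1})\varepsilon+o(1).$$
For small $\varepsilon$ this contradicts (2). Theorem 1 is proved. ∎

### Proof of Corollary 2

The Fock module $L=\bigoplus_nE^{\otimes n}\otimes H$ is faithful and subinvariant. By (F2), embed it in a multiple of $H$.

Given finitely many vectors of $L$, choose a projection $Q$ onto finitely many copies of $H$, say $k$, that moves each of them by less than $\varepsilon$. Put $L_0=L\ominus\ker(Q|_L)$. The given vectors are within $\varepsilon$ of $L_0$, and $L_0\preceq H^k$ by polar decomposition.

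The proof of Lemma 7 therefore gives $(I_N)$, with points and vectors belonging to varying finite multiples of $\sigma$. Inequality (1) holds in all these multiples with $s=\sup_k\|R\|_{k\sigma}$. The rest of the proof of (d)⇒(c) applies unchanged. ∎

## 4. Graphs

Here $A$ is the algebra of bounded functions on the vertices, with minimal projections $1_v$. The correspondence $E$ is generated by the edges $g$, with
$$g=1_{r(g)}\,g\,1_{s(g)},\qquad\langle g,g\rangle=1_{s(g)},\qquad\langle g,g'\rangle=0\quad(g\ne g').$$
A module with multiplicities $m_w\in\{0,1,\dots,\infty\}$ is subinvariant exactly when
$$\sum_{r(g)=w}m_{s(g)}\le m_w\quad\text{for all }w.\tag{3}$$

**Proof of Theorem 3.** We first show that $\sigma$ is locally subinvariant if and only if, for each $v$, (3) has a solution $m\le n$ with $m_v\ge1$. Sufficiency follows by taking $L_0=L$.

For necessity, apply the definition with $e=1_v$, with finite sets exhausting the edges, and with $N\to\infty$ and $\varepsilon\to0$. Along a subsequence, all inner products $\langle V_\alpha x,V_\beta x\rangle$ converge, where $\alpha,\beta$ are paths starting at $v$. The limit is the Gram matrix of a family of unit vectors $x_\alpha$.

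Let $m_w$ be the dimension of the closed span of those $x_\alpha$ for which $\alpha$ ends at $w$. Their finite Gram matrices are limits of matrices of rank at most $n_w$, so $m_w\le n_w$. Clearly $m_v\ge1$. The maps $x_\alpha\mapsto x_{g\alpha}$ define isometries with orthogonal ranges for distinct edges $g$. This gives (3).

It remains to find the least solution of (3) with $m_v\ge1$. By definition,
$$\sum_{r(g)=w}p(v,s(g))=\begin{cases}p(v,w),&w\ne v,\\ \ell(v),&w=v.\end{cases}\tag{4}$$
Induction on the maximal length of the paths counted shows that every solution of (3) satisfies $m_w\ge m_v\,p(v,w)$. By (3) and (4), it then also satisfies $m_v\ge\ell(v)m_v$.

If $\ell(v)\le1$, the least solution is therefore $p(v,\cdot)$. If $\ell(v)\ge2$, it is $\infty$ on the vertices reachable from $v$ and $0$ elsewhere. The supremum of these solutions over $v$ is $\nu$. ∎

## 5. Factors

Let $A$ be a II₁ factor and put $D=\dim_AH<\infty$. Recall that $L\preceq H$ if and only if $\dim_AL\le D$. If a Markov map $\phi$ is given by $\xi_1,\dots,\xi_k$, then $\phi^n(a)=\sum_{|w|=n}\langle w,aw\rangle$, where the sum is over words in the $\xi_i$.

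### Proof of Theorem 4(1)

Fix $e,F,N$. Choose $u_1,\dots,u_m\in eA$ with $\sum_ju_j^*u_j=1$, and put $F'=F\cup\bigcup_jFu_j$.

Since $A$ is simple and $E\neq0$, there are finitely many $\mu_i\in E$ with $\sum_i\langle\mu_i,\mu_i\rangle=1$. Choose $0<t\le1$ with $c=t^2\sum_{\xi\in F'}\langle\xi,\xi\rangle\le1$. The elements of $tF'$ together with the $\mu_i(1-c)^{1/2}$ define a Markov map $\phi$, say with $k$ terms.

By hypothesis $\kappa(\phi^N)=1$. So there are projections $q_i$ and normal states $\rho_i$ with $\tau(q_i)\to0$ and $\rho_i\phi^N(q_i)\to1$.

For $0\le n\le N$, the positive contractions $a_i=\phi^{N-n}(q_i)$ satisfy $\rho_i\phi^n(a_i)\to1$. They also satisfy $\tau(a_i)\to0$, by normality. The projection $p=1_{[1/2,1]}(a_i)$ obeys $p\le2a_i$ and $1-p\le2(1-a_i)$.

Thus for every $\beta>0$ there are a unit vector $y\in L^2(A)$, with vector state $\rho$, and projections $p_0,\dots,p_N$ such that
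$$\tau(p_n)<\beta,\qquad\rho\phi^n(1-p_n)<\beta .$$

In the subinvariant module $L=\bigoplus_nE^{\otimes n}\otimes L^2(A)$, let $L_0$ be generated by the vectors $p_{|w|}(w\otimes y)$ with $|w|\le N$. Then $\dim_AL_0\le\beta\sum_{n\le N}k^n$, so $L_0\preceq H$ for small $\beta$. Each $w\otimes y$ is within $\sqrt\beta$ of $L_0$.

Choose $j$ with $\|u_jy\|^2\ge1/m$, and put $x=u_jy/\|u_jy\|\in eL$. Every vector $\xi_n\otimes\dots\otimes\xi_1\otimes x$ with $\xi_i\in F$ and $0\le n\le N$ is within $t^{-N}\sqrt{m\beta}$ of $L_0$. Hence $\sigma$ is locally subinvariant. ∎

### Proof of Theorem 4(2)

**Submultiplicativity.** We claim that $\kappa(\psi\psi')\le\kappa(\psi)\kappa(\psi')$. Let $\tau(q_i)\to0$, and put $a_i=\psi'(q_i)$ and $r_i=1_{(\beta,\infty)}(a_i)$ for some $\beta>0$. Then $\tau(r_i)\to0$ and $\psi(a_i)\le\beta+\|a_i\|\psi(r_i)$. Letting $i\to\infty$ and then $\beta\to0$ proves the claim.

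So if $\phi$ satisfies Doeblin's condition, then $\kappa(\phi^n)\to0$.

**Truncation.** If $\kappa(\psi)<\gamma$, there is a constant $C$ such that every normal state $\rho$ admits a projection $q$ with
$$\rho\psi(1-q)\le\gamma,\qquad\rho\psi(qaq)\le C\tau(a)\quad(a\ge0).\tag{5}$$
Indeed, choose $C$ so that $\|\psi(p)\|\le\gamma$ whenever $\tau(p)\le1/C$. Write $\rho\psi=\tau(h\,\cdot)$ and take $q=1_{[0,C]}(h)$.

**Columns of small supremum norm.** Fix $\gamma>0$ and make the following choices in order.

* Choose a power $\psi$ of $\phi$ with $\kappa(\psi)<\gamma$. Let $C$ be its constant in (5), and let $\mu_1,\dots,\mu_{k_1}$ be its words.
* Choose a power $\psi'$ with $\kappa(\psi')<\gamma':=\gamma/(k_1C)$. Let $C'$ be its constant, and let $\zeta_1,\dots,\zeta_{k_2}$ be its words.
* Choose an integer $m\ge k_1k_2DCC'/\gamma$, and orthogonal projections $p_1,\dots,p_m\in A$ of trace $1/m$.

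The homogeneous columns $W=(\zeta_ip_l)_{i,l}$ and $Z=(\zeta_ip_l\otimes\mu_j)_{i,l,j}$ satisfy $\langle W,W\rangle=\langle Z,Z\rangle=1$. We claim that
$$\|Z\|_\sigma\le3\sqrt\gamma.\tag{6}$$

Fix $\eta\in\mathbb D$. First let $y\in H$ satisfy $\langle y,ay\rangle\le C\tau(a)$ for all $a\ge0$. Let $q_l$ be given by (5) for $\psi'$ and the state $m\tau(p_l\,\cdot)$. Then
$$\sum_{i,l}\|(1-q_l)\zeta_i(\eta)p_ly\|^2\le C\sum_l\tau\big(p_l\psi'(1-q_l)\big)\le C\gamma' .$$

Now fix $i$. For $a_1,\dots,a_m\in A$ put $u=\sum_la_lq_l\zeta_ip_l$. Since $\tau$ is a trace, the cross terms in $\tau(\langle u,u\rangle)$ vanish. Hence
$$\|u(\eta)y\|^2\le C\tau(\langle u,u\rangle)\le C\sum_l\tau\big(p_l\psi'(q_la_l^*a_lq_l)\big)\le\frac{CC'}m\sum_l\tau(a_l^*a_l).$$
So $(a_l)\mapsto u(\eta)y$ extends to an $A$-linear map $B:L^2(A)^m\to H$ with $\|B\|^2\le CC'/m$. Using the canonical traces on the commutants,
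$$\sum_l\|q_l\zeta_i(\eta)p_ly\|^2=\operatorname{Tr}(B^*B)=\operatorname{Tr}(BB^*)\le\frac{DCC'}m .$$
Altogether,
$$\|\widehat W(\eta)y\|^2\le C\gamma'+\frac{k_2DCC'}{m}\le\frac{2\gamma}{k_1}.\tag{7}$$

Let $x\in H$ be any unit vector, and let $q$ be given by (5) for $\psi$ and the state of $x$. By (5), estimate (7) applies to each $y_j=q\mu_j(\eta)x$, and
$$\sum_j\|(1-q)\mu_j(\eta)x\|^2\le\gamma.$$
Since $\widehat W(\eta)$ is a contraction, $\|\widehat Z(\eta)x\|\le\sqrt{2\gamma}+\sqrt\gamma$. This proves (6).

**Injectivity of the transform.** Since $M$ is of type II₁, we can write $H=H_0^{n+1}$. Evaluate $\zeta\in J_n$ at the block matrix with superdiagonal entries $\theta_1,\dots,\theta_n$ and all other entries zero. The corner entry gives
$$\theta_1(I\otimes\theta_2)\cdots(I\otimes\theta_n)L_\zeta=0$$
for all $A$-linear maps $\theta_j:E\otimes H_0\to H_0$. By (F2), the ranges of the adjoints of such maps span $E\otimes H_0$. Hence the ranges of the adjoints of the products span $E^{\otimes n}\otimes H_0$, and $\zeta=0$.

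**Conclusion.** By (6), choose homogeneous columns $Z_t$, $t\ge1$, of strictly increasing degrees, with $\langle Z_t,Z_t\rangle=1$ and $\|Z_t\|_\sigma\le4^{-t}$. The infinite column $S=(2^t\widehat Z_t)_{t\ge1}$ is analytic and contractive. Its unique series has norm at least $2^t$ for every $t$. By [BBFH, Theorem 5.1], $S$ is not a bounded multiplier. ∎

### Examples

1. If $c=\dim_A(E\otimes L^2(A))<\infty$, then (a)–(d) hold. Indeed, for a small projection $p\le e$, take $x$ proportional to $p$ and $L_0=\bigoplus_{n\le N}E^{\otimes n}\otimes L^2(A)p$ in the Fock module. Its dimension is $\tau(p)\sum_{n\le N}c^n$. This covers $E=A^d$, automorphisms and bimodules of finite index.

2. The coarse correspondence has the Markov map $\tau(\cdot)1$, so (a)–(d) fail.

3. They can fail even for the analytic crossed product by a single endomorphism. Let $A=L(\mathbb F_\infty)$ have generators $g_0,g_1,\dots$, let $\alpha(g_i)=g_{i+1}$, and let $E=A$ with left action $\alpha$. Then $\phi(a)=\frac12(\alpha(a)+g_0^*\alpha(a)g_0)$ is a Markov map. The sum of two free projections of trace $t\le\frac12$ has norm $1+2\sqrt{t(1-t)}$ (see [VDN]). Hence $\kappa(\phi)=\frac12$.

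### The remaining factors

Let $A$ be any factor. If $M$ is infinite, then $k\sigma\cong\sigma$ for all $k$, and (c) holds by Corollary 2.

If $M$ is finite, write $A=A_0\bar\otimes B(G)$, where $A_0$ is $\mathbb C$ or a II₁ factor. Using matrix units, $E=E_0\bar\otimes B(G)$ and $H=H_0\otimes G$. The two balls coincide. Series for $E$ with coefficient spaces $U,Y$ are series for $E_0$ with coefficient spaces $G\otimes U,G\otimes Y$, with the same norms. So (c) holds for $(E,H)$ if and only if it holds for $(E_0,H_0)$.

If $A_0$ is of type II₁, Theorem 4 decides the matter. If $A_0=\mathbb C$, the criterion is $\dim E_0\le1$. In that case $H_0$ itself is subinvariant. Otherwise the definition would put $2^N$ orthonormal vectors arbitrarily close to a space of dimension at most $\dim H_0<\infty$, for every $N$.

## 6. Proof of Theorem 5

Only sufficiency needs proof, and by Theorem 1 it is enough to show that $S$ is analytic. The Taylor series of $S$ at $0$ converges on $\mathbb D$. Its homogeneous terms respect intertwiners on all of $\Omega$, and $S(0)$ is $M$-linear. Let $P$ be the term of degree $n\ge1$.

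Call a multilinear map $T$ on $\Omega^n$ *modular* if, for all $b,b'\in M$,
$$T(b\theta_1,\dots,\theta_n\cdot b')=bT(\theta_1,\dots,\theta_n)b',$$
$$T(\dots,\theta_j\cdot b,\theta_{j+1},\dots)=T(\dots,\theta_j,b\theta_{j+1},\dots).$$

**Step 1. $P(\eta)=T(\eta,\dots,\eta)$ for a bounded modular $T$.**

We apply the bidiagonal-matrix device of Taylor and of Kaliuzhnyi-Verbovetskyi and Vinnikov (see [KV, MS3]) inside a small corner. By the hypothesis on $M$, we can write $H=K^{n+1}$ and $K=H_0^{2n}$.

Let $\theta:E\otimes K\to K$ be $A$-linear. Intertwining $\theta\oplus0$ with $0$ shows that $P(\theta\oplus0)=P_K(\theta)\oplus0$ for some polynomial $P_K$. Intertwining by matrix units gives $P(\bigoplus_j\theta_j)=\bigoplus_jP_K(\theta_j)$. By similarity,
$$P(\theta\otimes X)=P_K(\theta)\otimes X^n$$
for diagonalizable $X\in M_{n+1}(\mathbb C)$. By continuity this holds for all $X$.

Let $T_K(\theta_1,\dots,\theta_n)$ be the $(0,n)$ block of $P(\sum_j\theta_j\otimes e_{j-1,j})$. Then $T_K(\theta,\dots,\theta)=P_K(\theta)$. Conjugation by an invertible diagonal matrix gives
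$$T_K(b_0\theta_1\cdot b_1^{-1},\dots,b_{n-1}\theta_n\cdot b_n^{-1})=b_0T_K(\theta_1,\dots,\theta_n)b_n^{-1}.$$
Taking scalar $b_j$ shows that the polynomial $T_K$ is homogeneous of degree one in each variable, and hence multilinear. Since invertible elements span the commutant, $T_K$ is modular.

Extend $T_K$ to a bounded modular map $T$ on $\Omega^n$ by the rule of matrix multiplication. The polynomial $T(\eta,\dots,\eta)-P(\eta)$ is equivariant under the unitaries of $M$ and vanishes on the corner $K$.

View elements of $\Omega$ as matrices with respect to $H=H_0^{2n(n+1)}$. A matrix with at most $n$ nonzero entries involves at most $2n$ indices, so a permutation moves it into the corner $K$. The difference therefore vanishes on all such matrices. By polarization it vanishes identically.

**Step 2. Every bounded modular $T$ equals $(\Theta\otimes I_Y)R_n$ for a bounded $M$-linear $R_n$, where $\Theta=\theta_1(I\otimes\theta_2)\cdots(I\otimes\theta_n)$.**

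We use induction on $n$, for all $U,Y$ at once. For $n=0$, "modular" means $M$-linear, and there is nothing to prove.

First suppose that $U=Y=\mathbb C$ and $T=fT$, where $fH=\overline{My}$. Fix $\theta_2,\dots,\theta_n$ and $x$, and put $\Lambda(\theta)=T(\theta,\theta_2,\dots,\theta_n)x$. The polar decomposition $\theta=(\theta\theta^*)^{1/2}u$ has $u\in\Omega$, and so
$$|\langle y,\Lambda(\theta)\rangle|=|\langle(\theta\theta^*)^{1/2}y,\Lambda(u)\rangle|\le\|\Lambda\|\,\|\theta^*y\|.$$
Hence there is $v\in f(E\otimes H)$ with $\|v\|\le\|\Lambda\|$ and $\langle y,\Lambda(\theta)-\theta v\rangle=0$ for all $\theta$. Replacing $\theta$ by $b\theta$ gives $\Lambda(\theta)=\theta v$. By (F2), $v$ is unique. Consequently
$$T(\theta_1,\dots,\theta_n)=\theta_1T'(\theta_2,\dots,\theta_n),$$
where $T'$ is bounded and modular with values in $B(H,E\otimes H)$.

By (F2), $E\otimes H$ embeds $M$-linearly and isometrically in a multiple of $H$. By (F1), the embedding is a column $(L_{\xi_i}^*)_i$ with $\sum_iL_{\xi_i}L_{\xi_i}^*=I$. By the induction hypothesis, $(L_{\xi_i}^*T')_i$ has a bounded coefficient column $(L_{\zeta_i})_i$.

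The Gram matrix $[\langle\xi_i,\xi_j\rangle]$ is a contraction, so $\sum_iL_{\xi_i\otimes\zeta_i}$ converges strongly. By (F1) its sum is some $L_\zeta$. Then $T=\Theta L_\zeta$, and we may replace $\zeta$ by $f\zeta$.

In general, choose orthonormal bases of $U$ and $Y$, and orthogonal cyclic projections $f_\alpha$ with sum $1$. Each entry $f_\alpha T_{ij}$ has a coefficient $\zeta^\alpha_{ij}=f_\alpha\zeta^\alpha_{ij}$.

For finite sets of indices $\alpha,i,j$, the transform of the matrix $[\sum_\alpha\zeta^\alpha_{ij}]$ is a compression of $T(\eta,\dots,\eta)$. By Theorem 1(c), this matrix has norm at most $\|T\|$. These matrices are compatible compressions of one another, so they converge weakly to the required $R_n$.

Thus $P(\eta)=(\eta^n\otimes I_Y)R_n$, and $S$ is analytic. ∎
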